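# A short proof of scattering for the cubic Schrödinger equation with partial harmonic confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cheng, Guo, Guo, Liao and Shen that every finite-mass, finite-energy solution of the defocusing cubic Schrödinger equation on $\mathbb R^3$, confined harmonically in one direction, scatters. We also reprove their theorem on the associated resonant system. The proof uses no almost periodic solutions, no $U^p$–$V^p$ spaces and no profile decomposition for the confined equation.

## 1. Introduction

Let $H=-\partial_x^2+x^2$, and consider
$$i\partial_tu+\Delta_yu-Hu=|u|^2u,\qquad (t,y,x)\in\mathbb R\times\mathbb R^2\times\mathbb R.\tag{NLS}$$
Put $\mathfrak h=L^2(\mathbb R_x)$, $\mathfrak h_1=D(H^{1/2})$ and $X=L^2(\mathbb R^2_y;\mathfrak h_1)$. The energy space $\Sigma$ has the norm $\|f\|_\Sigma^2=\|f\|_X^2+\|\nabla_yf\|_{L^2}^2$.

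**Theorem 1.** *For every $u_0\in\Sigma$, (NLS) has a unique solution $u\in C(\mathbb R;\Sigma)$ with $u(0)=u_0$. It satisfies $\|u\|_{L^4(\mathbb R\times\mathbb R^2;\mathfrak h_1)}\le C(\|u_0\|_\Sigma)$, and there are $u_\pm\in\Sigma$ with*
$$\|u(t)-e^{it(\Delta_y-H)}u_\pm\|_\Sigma\to0\qquad(t\to\pm\infty).$$

Let $\Pi_n$ be the projection onto the $n$th Hermite function. The resonant system of (NLS) is
$$i\partial_tv+\Delta_yv=F(v):=\sum_{n_1-n_2+n_3=n}\Pi_n\big(\Pi_{n_1}v\,\overline{\Pi_{n_2}v}\,\Pi_{n_3}v\big).\tag{R}$$

**Theorem 2.** *For every $v_0\in X$, (R) has a unique solution $v\in C(\mathbb R;X)\cap L^4(\mathbb R\times\mathbb R^2;\mathfrak h_1)$ with $v(0)=v_0$. Its norm in this space is at most $C(\|v_0\|_X)$, and $e^{-it\Delta_y}v(t)$ converges in $X$ as $t\to\pm\infty$.*

### Previous work

Both theorems are due to Cheng, C.-Y. Guo, Z. Guo, Liao and Shen [4], and theirs is the only proof I know. Antonelli, Carles and Drumond Silva [1] had treated higher powers for weighted data.

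The proof in [4] runs the Kenig–Merle scheme [9] twice. For (R) it adapts Dodson's argument [7], with long-time Strichartz estimates in $U^2$ spaces around a moving frequency centre. For (NLS) it proves a profile decomposition in $\Sigma$, approximates large-scale profiles by smooth solutions of (R), and then constructs and excludes a second almost periodic solution.

Wang [15] recently found a direct proof of Dodson's theorem and extended it to finite Hamiltonian systems. That theorem does not cover (R), which has infinitely many coupled components. Nor does it assert a bound that is uniform on bounded sets of data, which is needed to pass to (NLS).

### What is new

The contribution is the proof, which has three parts.

1. **Theorem 2 implies Theorem 1 by a direct estimate (§6).** This is the main new idea. Interactions between nearby $y$-frequencies average to the resonant nonlinearity, so by Theorem 2 they cannot produce a large space-time norm. Every interval carrying a large norm therefore contains a definite amount of interaction between separated frequencies. A virial estimate bounds the total amount. This replaces the whole concentration-compactness and rigidity argument for (NLS).

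2. **Each solution of (R) has finite $L^4$ norm (§4).** The strategy here is Wang's, and I claim no novelty for it. It combines a truncated energy as in [5], the Planchon–Vega identity [12] for forced waves, absorption between nested frequency regions, and pseudoconformal symmetry as in [13]. We give a complete version for Hilbert-valued solutions. It has one bootstrap quantity, where [15] uses three. A band-limited virial weight lets a single estimate cover the energy, mass and momentum errors. This replaces the long-time Strichartz and rigidity analysis in [4, §§6–7].

3. **One weak limit makes that bound uniform (§5).** This is the only compactness step.

We quote only classical linear estimates and the standard Cauchy theory, stated in §2. No result of [4], [7] or [15] is used.

## 2. Setting and standard facts

From now on, functions are $\mathfrak h$-valued functions of $(t,y)$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\mathfrak h$, the latter linear in the first slot. Put $|f|_1=|H^{1/2}f|\ge|f|$. The symbols $\Delta,\nabla$ and the word *spectrum* (Fourier support) refer to $y$.

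Given a time interval $I$, we write $\|f\|_p$ and $\|f\|_{p,1}$ for the $L^p(I\times\mathbb R^2)$ norms of $|f|$ and $|f|_1$. We write $\|f\|_{L^p(J)}$ to specify a subinterval $J$. Put
$$\mathcal L=i\partial_t+\Delta,\qquad D_sf(t)=-i\int_s^te^{i(t-\tau)\Delta}f(\tau)\,d\tau\quad(-\infty\le s\le\infty).$$

Let $f_{\le N}=P_{\le N}f$ be a smooth frequency cutoff whose symbol takes values in $[0,1]$, equals $1$ for $|\xi|\le N$, and vanishes for $|\xi|\ge2N$. Put $f_{>N}=P_{>N}f=f-f_{\le N}$.

Fix a real smooth $\psi$ supported in the unit disc, with $\sum_{k\in\mathbb Z^2}\psi(\xi-k)=1$. For $k\in d\mathbb Z^2$, let $P_k^d$ have symbol $\psi((\xi-k)/d)$.

A *piece* of $f$ is its convolution in $y$ with a measure of total variation $O(1)$. Translates of $f$ are pieces, as are $f_{\le N}$, $f_{>N}$ and $P^d_kf$. So is $\Lambda^{-1}\partial_jf$, if $f$ has spectrum in $|\xi|\lesssim\Lambda$.

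### Linear estimates

The first two hold for functions with values in any Hilbert space.

**(L1) Strichartz estimates** [3]. If $\mathcal Lf=g_1+g_2$ on $I\ni t_0$, then
$$\|f\|_{L^\infty_tL^2_y}+\|f\|_4+\|f\|_{L^3_tL^6_y}\lesssim\|f(t_0)\|_{L^2}+\|g_1\|_{L^1_tL^2_y}+\|g_2\|_{4/3}.$$

**(L2) Local smoothing** [6]. For bounded $\Omega\subset\mathbb R^2$,
$$\|e^{it\Delta}\phi_{>N}\|_{L^2(\mathbb R\times\Omega)}\lesssim_\Omega N^{-1/2}\|\phi\|_{L^2}.$$

**(L3) Inverse Strichartz theorem** [2, 11]; see also [10, §4]. Suppose scalar free waves $e^{it\Delta}f_n$ have bounded $L^2(\mathbb R^2)$ norms, and $L^4(\mathbb R\times\mathbb R^2)$ norms bounded away from zero. Then, along a subsequence, one can apply space-time translations, Galilean boosts and $L^2$-scalings to them so that their values at $t=0$ converge weakly to a nonzero limit.

### The nonlinearities

Define
$$T_t(f,g,h)=e^{itH}\big(e^{-itH}f\cdot\overline{e^{-itH}g}\cdot e^{-itH}h\big),\qquad T=\frac1\pi\int_0^\pi T_t\,dt.$$
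The eigenvalues of $H$ are $2n+1$. Hence $T_t$ is $\pi$-periodic and $F(v)=T(v,v,v)$. The substitution $w=e^{itH}u$ preserves all our norms and turns (NLS) into
$$\mathcal Lw=F_t(w):=T_t(w,w,w).\tag{W}$$

We have $\|f\|_{L^\infty_x}\le|f|_*:=(|f||f|_1)^{1/2}$. Therefore, for any permutation $(i,j,l)$ of $(1,2,3)$,
$$|T_t(f_1,f_2,f_3)|\le|f_i|_*|f_j|_*|f_l|.\tag{1}$$
Summing over permutations, the product rule also gives
$$|T_t(f_1,f_2,f_3)|_1\lesssim\sum|f_i|_*|f_j|_*|f_l|_1.\tag{2}$$
Both bounds hold for $T$ as well.

Mehler's formula gives $\|e^{-itH}\|_{L^{4/3}\to L^4}\lesssim|\sin2t|^{-1/4}$. By a $TT^*$ argument, $\|e^{-itH}f\|_{L^4([0,\pi]\times\mathbb R)}\lesssim|f|$. Hölder's inequality and duality then give
$$|T(f_1,f_2,f_3)|\lesssim|f_1||f_2||f_3|.\tag{3}$$
The function $G(f)=\langle F(f),f\rangle=\pi^{-1}\|e^{-itH}f\|^4_{L^4([0,\pi]\times\mathbb R)}$ satisfies
$$G\ge0,\qquad G'(f)g=4\operatorname{Re}\langle F(f),g\rangle.\tag{4}$$
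The same holds with $F_t$ and $G_t(f)=\|e^{-itH}f\|^4_{L^4_x}$ in place of $F$ and $G$.

### Cauchy theory

Equation (NLS) is energy-subcritical. It has a unique solution in $C(\mathbb R;\Sigma)$, which conserves mass and energy [3, §9.2]. Thus
$$\sup_t\|w(t)\|_\Sigma\le E=E(\|u_0\|_\Sigma).$$
The norms $\|w\|_{4,1}$ and $\|\nabla w\|_4$ are finite on compact intervals. Indeed, (L1), (1), (2) and the Sobolev bound $\|w\|_4\lesssim|I|^{1/4}\|w\|_{L^\infty\Sigma}$ give a contraction on short intervals in the norm $\|w\|_{L^\infty\Sigma}+\|w\|_{4,1}+\|\nabla w\|_4$.

For (R), (L1) and (3) let us solve $v=e^{it\Delta}\phi+D_sF(v)$ by contraction in $L^4$ near any $s\in[-\infty,\infty]$. So each $L^2$ datum has a unique maximal solution, continuous in $L^2$ and with finite $L^4$ norm on compact intervals. This solution conserves the $L^2$ norm, and it continues past any finite time up to which $\|v\|_4$ is finite.

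By (2), the same holds in $X$ with the norm $\|v\|_{4,1}$. The $X$ norm is conserved because differentiating $G(e^{i\theta H}f)=G(f)$ gives $\operatorname{Im}\langle H^{1/2}F(f),H^{1/2}f\rangle=0$.

Equation (R) is invariant under the symmetries in (L3), and under $v(t)\mapsto\overline{v(-t)}$.

**Lemma 3.**

(a) *For each $S$ there are $\epsilon_0,C>0$ with the following property. Let $v,\tilde v\in L^4(I\times\mathbb R^2)$ with $\|\tilde v\|_4\le S$, and let $s\in\bar I\subset[-\infty,\infty]$. If*
$$\epsilon:=\|(v-D_sF(v))-(\tilde v-D_sF(\tilde v))\|_4\le\epsilon_0,$$
*then $\|v-\tilde v\|_4\le C\epsilon$.*

(b) *Let $f$ solve (R) or (W) on $I$, with $\|f\|_{4,1}$ finite on compact subintervals. If $\|f\|_{L^\infty X}\le E$ and $\|f\|_4\le S$, then $\|f\|_{4,1}\le C_1(E,S)$.*

*Proof.* (a) On any interval with endpoint $s$, the difference $g=v-\tilde v$ satisfies
$$\|g\|_4\le\epsilon+C\big\||\tilde v|^2|g|\big\|_{4/3}+C\|g\|_4^3.$$
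Cut $I$ into $O(1+S^4)$ intervals on which $\|\tilde v\|_4$ is small. Apply a continuity argument on each in turn, moving away from $s$.

(b) On an interval where $\|f\|_4\le\delta$, (L1) and (2) give $\|f\|_{4,1}\le CE+C\delta\|f\|_{4,1}^2$. For small $\delta=\delta(E)$, continuity gives $\|f\|_{4,1}\le2CE$. Sum over $O(1+S^4\delta^{-4})$ such intervals. ∎

## 3. The bilinear virial estimate

Put
$$[f,g]=\sup_{h\in\mathbb R^2}\big\|\,|f(t,y+h)|\,|g(t,y)|\,\big\|_2 .$$
Then $\|f\|_4^2\le[f,f]$ and $[f,g]\le\|f\|_4\|g\|_4$.

Fix a Schwartz function $\varphi\ge0$ on $\mathbb R$, with $\varphi\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\varphi\subset[-1,1]$. With $(f\otimes\bar g)(x,x')=f(x)\overline{g(x')}$, define
$$Q(f,g)=\max_{j=1,2}\,\sup_{h\in\mathbb R}\int_I\!\iint\varphi(y_j-y_j'-h)\,\big|(\partial_{y_j}+\partial_{y'_j})\big(f(t,y)\otimes\bar g(t,y')\big)\big|^2dy\,dy'dt.$$
By Minkowski's inequality, replacing $f,g$ by pieces of them increases $[f,g]$ and $Q(f,g)$ by at most a constant factor.

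**Lemma 4.** *Let $f$ have spectrum in a disc of radius $r\lesssim1$. Suppose that, for some $j$, we have $|\xi_j-\xi'_j|\ge\lambda$ for all $\xi$ in the spectrum of $f$ and all $\xi'$ in that of $g$. Then*
$$[f,g]^2\lesssim r\lambda^{-2}Q(f,g).$$

*Proof.* The weight in $Q$ is constant along $\partial_{y_j}+\partial_{y_j'}$. Plancherel's theorem in that direction gives, for every $h$,
$$\int_I\!\iint\varphi(y_j-y'_j-h)|f(y)|^2|g(y')|^2\le\lambda^{-2}Q(f,g).$$
Also $f=f*\kappa$ with $|\kappa(y)|\lesssim r^2(1+r|y|)^{-3}$. By Cauchy–Schwarz,
$$|f(z)|^2\lesssim\sum_{n\in\mathbb Z}\frac{r^2}{(1+r|n|)^3}\int\varphi(y_j-z_j-n)|f(y)|^2dy.$$
The coefficients sum to $O(r)$. Take $z$ to be a fixed translate of $y'$, multiply by $|g(y')|^2$, and integrate. ∎

Call a real function $\Psi(t,y)$ a *weight* if $|\Psi|\le1$ and its spectrum lies in the unit disc. The next lemma is the Planchon–Vega identity with forcing.

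**Lemma 5.** *Let $f\in C(I;L^2)$ have bounded spectrum and satisfy $\mathcal Lf=\mathsf F(f)+e_f$, with $e_f\in L^1_tL^2_y$. Here $\mathsf F$ is $0$, $F$ or $F_t$; in the last case assume $f\in C(I;X)$. Put*
$$m_f=\sup_t\|f\|_{L^2}^2,\qquad p_f=\sup_t\|f\|_{L^2}\|\nabla f\|_{L^2},$$
$$\varepsilon_f=\sup_\Psi\Big|\iint\Psi\langle e_f,f\rangle\,dy\,dt\Big|,\qquad\varepsilon_f'=\sup_{\Psi,j}\Big|\iint\Psi\langle e_f,\partial_jf\rangle\,dy\,dt\Big|,$$
*where $\Psi$ runs over weights. Let $g$ be another such function, possibly with a different $\mathsf F$. Then*
$$Q(f,g)\lesssim m_g(p_f+\varepsilon_f+\varepsilon_f')+p_g\varepsilon_f+m_f(p_g+\varepsilon_g+\varepsilon_g')+p_f\varepsilon_g.$$

*Proof.* Take $j=1$ and write $s=y_1$. Define
$$\rho_f=\int|f|^2dy_2,\qquad q_f=\int\operatorname{Im}\langle\partial_1f,f\rangle\,dy_2,$$
$$\tau_f=-\tfrac12\partial_s^2\rho_f+\int\Big(2|\partial_1f|^2+\tfrac12\langle\mathsf F(f),f\rangle\Big)dy_2.$$
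The equation and (4) give
$$\partial_t\rho_f+2\partial_sq_f=2\operatorname{Im}\int\langle e_f,f\rangle\,dy_2,$$
$$\partial_tq_f+\partial_s\tau_f=\operatorname{Re}\int\big(2\langle e_f,\partial_1f\rangle-\partial_1\langle e_f,f\rangle\big)dy_2.$$
Let $\theta(s)=\int_{-\infty}^s\varphi$ and
$$M(t)=\iint\theta(s-s'-h)\big(q_f(s)\rho_g(s')-\rho_f(s)q_g(s')\big)\,ds\,ds'.$$
Then $|M|\lesssim p_fm_g+m_fp_g$. Apart from the terms containing $e_f$ or $e_g$, the derivative $M'(t)$ equals
$$\iint\varphi(s-s'-h)\,(\tau_f\rho_g+\rho_f\tau_g-4q_fq_g)\,ds\,ds'.\tag{5}$$

The terms containing $\mathsf F$ are nonnegative. After integration by parts, the two terms containing $\partial_s^2\rho$ contribute $\partial_s\rho_f\,\partial_{s'}\rho_g$ to the bracket. Moreover,
$$|\partial_1f\otimes\bar g+f\otimes\partial_1\bar g|^2=|\partial_1f|^2|g|^2+|f|^2|\partial_1g|^2+2\operatorname{Re}\big(\langle\partial_1f,f\rangle\langle\partial_1g,g\rangle\big).$$
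The last term integrates in $y_2,y_2'$ to $\frac12\partial_s\rho_f\,\partial_{s'}\rho_g-2q_fq_g$. Hence (5) is at least twice the spatial integral in the definition of $Q$.

The terms containing $e_f$ pair $\langle e_f,\partial_1f\rangle$ with a translate of $\theta*\rho_g$, and $\langle e_f,f\rangle$ with translates of $\varphi*\rho_g$ and $\theta*q_g$. These three functions are weights multiplied by $O(m_g)$, $O(m_g)$ and $O(p_g)$ respectively. The terms containing $e_g$ are symmetric. Integrating in $t$ proves the lemma. ∎

**Corollary 6.** *The solution of (W) satisfies $Q(w,w)\lesssim E^4$ on $I=\mathbb R$.*

*Proof.* Apply Lemma 5 on a compact interval with $f=g=w_{\le K}$. Since $\Sigma\subset L^6(\mathbb R^3)$, the error $P_{\le K}F_t(w)-F_t(w_{\le K})$ tends to $0$ in $L^1_tL^2_y$. Let $K\to\infty$, and then let the interval grow. ∎

## 4. Every solution of (R) has finite $L^4$ norm

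Let $v$ be an $L^2$ solution of (R) on a compact interval $I=[0,t_1]$, and put
$$B(N)=[v,v_{>N}].$$
In this section, constants depend only on $\|v(0)\|_{L^2}$. In particular they do not depend on $I$.

**Proposition 7.** *There is $\eta>0$, depending only on $\|v(0)\|_{L^2}$, such that*
$$\|\min(1,|\nabla|)v(0)\|_{L^2}\le\eta\ \text{ and }\ B(1)\le\eta\quad\Longrightarrow\quad B(1)\le\eta/2.$$

*Proof.* Put $\ell=v_{\le1}$, $b=v_{>1}$, $P=P_{\le32}$ and $a=Pv=\ell+Pb$. By hypothesis, $[f,g]\lesssim\eta$ whenever $f$ is a piece of $v$ and $g$ is a piece of $b$. In particular $\|b\|_4\lesssim\eta^{1/2}$.

**Step 1: the truncation error.** We have $\mathcal La=F(a)+e$, where
$$e=PF(\ell+b)-F(\ell+Pb).$$
The terms without $b$ cancel. The terms of degree one in $b$ sum to
$$e_1=(P-1)\big(F'(\ell)b\big)+F'(\ell)(1-P)b,$$
whose spectrum lies in $|\xi|\ge28$. Each term of $e_2=e-e_1$ contains at least two pieces of $b$, so (3) gives
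$$\|e_2\|_{4/3}\lesssim\eta^{3/2}.$$

Let $Z(f)$ be either $F(f)$, or $\Psi\partial^\alpha f$ with $\Psi$ a weight and $|\alpha|\le2$. We claim that on every subinterval of $I$,
$$\Big|\iint\langle e,Z(a)\rangle\,dy\,dt\Big|\lesssim\eta^2.\tag{6}$$
Since $Z(\ell)$ has spectrum in $|\xi|\le6$, the integral equals
$$\iint\langle e_1,Z(a)-Z(\ell)\rangle+\iint\langle e_2,Z(a)\rangle.$$
We have $|Z(a)|\lesssim|\partial^\alpha a|$ and $|Z(a)-Z(\ell)|\lesssim|\partial^\alpha Pb|$. For $Z=F$ this holds with $\alpha=0$, because $a$ and $\ell$ are bounded by Bernstein's inequality.

Write the outer $P$ in $e$ as an integral of translations. Both terms are then controlled by integrals $\iint|f_1||f_2||f_3||f_4|$ of four pieces of $v$, two of which are pieces of $b$. Cauchy–Schwarz gives (6).

**Step 2: energy and virial bounds.** Let $\mathcal E(a)=\int(\frac12|\nabla a|^2+\frac14G(a))\,dy$. The hypothesis on $v(0)$ and the Gagliardo–Nirenberg inequality give $\mathcal E(a(0))\lesssim\eta^2$. By (4),
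$$\frac d{dt}\mathcal E(a)=\operatorname{Re}\int\langle-\Delta a+F(a),-ie\rangle\,dy.$$
So (6) and $G\ge0$ give
$$\|\nabla a\|_{L^\infty_tL^2_y}\lesssim\eta.\tag{7}$$

For $z\in C_tL^2_y$ with $\mathcal Lz\in L^{4/3}$, define
$$\mathcal N(z)^2=\|z\|_{L^\infty_tL^2_y}^2+\sup_h\iint|\mathcal Lz(t,y)|\,|z(t,y+h)|\,dy\,dt.$$
Passing to a piece of $z$ increases $\mathcal N$ by at most a constant factor.

Apply Lemma 5. For $a$, (6) and (7) give $m_a\lesssim1$, $p_a\lesssim\eta$ and $\varepsilon_a+\varepsilon_a'\lesssim\eta^2$. For $z$, take $\mathsf F=0$. If $z$ has spectrum in $|\xi|\lesssim\Lambda$, we obtain on every subinterval of $I$
$$Q(a,a)\lesssim\eta,\qquad Q(a,z)\lesssim(1+\Lambda)\,\mathcal N(z)^2.\tag{8}$$

It follows that if $0<8\sigma\le N\le8$ and $z$ has spectrum in $|\xi|\ge N$, then
$$[v_{\le\sigma},z]\lesssim\sigma^{1/2}N^{-1}\mathcal N(z).\tag{9}$$
To see this, split $z$ smoothly into pieces $z_{\Lambda,j}$ with spectra in $\{|\xi|\sim\Lambda,\ |\xi_j|\ge|\xi|/2\}$, where $\Lambda\gtrsim N$ is dyadic and $j=1,2$. Each is separated in $\xi_j$ from $v_{\le\sigma}=a_{\le\sigma}$ by a distance $\gtrsim\Lambda$. Lemma 4 and (8) give
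$$[v_{\le\sigma},z_{\Lambda,j}]\lesssim\sigma^{1/2}\Lambda^{-1}(1+\Lambda)^{1/2}\mathcal N(z).$$
Summing proves (9).

**Step 3: high frequencies in $L^4$.** Let $A$ be $P_{>8}$ or some $P^d_k$, and let $J=[t',t'']\subset I$. Then
$$\|Av\|_{L^4(J)}\lesssim\|Av(t')\|_{L^2}+\sup_z\Big|\int_J\!\int\langle F(v),Az\rangle\Big|,\tag{10}$$
where the supremum is over $z$ with $\|z\|_4+\mathcal N(z)\le1$ on $J$. Indeed, given $\Gamma$ with $\|\Gamma\|_{4/3}=1$, solve $\mathcal Lz=\Gamma$ with $z(t'')=0$. Then $\|z\|_4+\mathcal N(z)\lesssim1$ by (L1) and Hölder. Integrating by parts in $\iint\langle Av,\mathcal Lz\rangle$ gives (10).

Take $A=P_{>8}$ and $J=I$. We have $AF(\ell)=0$ and $|F(v)-F(\ell)|\lesssim|\ell|^2|b|+|b|^3$. Using (9) with $\sigma=1$ and $N=8$,
$$\|v_{>8}\|_4\lesssim\eta+[\ell,b]\sup_z[\ell,Az]+\|b\|_4^3\lesssim\eta.\tag{11}$$

**Step 4: intermediate frequencies in $L^4$.** Set $\sigma=\eta^{1/40}$ and $\mu=\eta/\sigma$. We show that
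$$\|v_{>\sigma}\|_4\lesssim\eta^{5/8}.\tag{12}$$
For $0<d\le d_0:=\sigma/100$, let
$$\Omega_d=\{k\in d\mathbb Z^2:\ \sigma/2+25d\le|k|\le20-25d\},\qquad Y_d=\max_{k\in\Omega_d}\|P^d_ka\|_4.$$
We bound $Y_{2d}$ in terms of $Y_d$, for $2d\le d_0$.

Fix $k\in\Omega_{2d}$ and put $A=P^{2d}_k$. Its symbol is supported in $\sigma/2\le|\xi|\le20$. Hence $Av=Aa$ and $AF(v)=A(F(a)+e_2)$. By (7), $\|Aa(t)\|_{L^2}\lesssim\mu$ for all $t\in I$.

Write $a=\sum_na_n$ with $a_n=P^d_na$. There are $O(d^{-2})$ nonzero terms. In (10), the term $T(a_{k_1},a_{k_2},a_{k_3})$ of $F(a)$ contributes only if
$$|k_1-k_2+k_3-k|\le5d.$$
There are two kinds of such triples.

*Near triples* have $|k_1-k|\le10d$ and $|k_3-k|\le10d$. Then $|k_2-k|\le25d$. So there are $O(1)$ near triples, and all their indices lie in $\Omega_d$. If $f$ is the sum of $e_2$ and the near terms, then
$$\|f\|_{4/3}^{4/3}\lesssim Y_d^4+\eta^2.$$

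*Far triples* have, say, $|k_3-k|>10d$, and hence $|k_1-k_2|>5d$. The other case is symmetric. By Lemma 4 and (8),
$$[a_{k_3},Az]\lesssim d^{-1/2},\qquad [a_n,a_{n'}]^2\lesssim\eta/d\quad\text{if }|n-n'|>5d.$$
Put $g^2=\sum_{|n-n'|>5d}|a_n|^2|a_{n'}|^2$, so that $\|g\|_2^2\lesssim\eta d^{-5}$. Each of the $O(d^{-4})$ pairs occurs in $O(1)$ triples. By Cauchy–Schwarz, the far triples contribute $O(d^{-5/2}\|g\|_{L^2(J)})$ to (10).

Thus for every $J\subset I$,
$$\|Aa\|_{L^4(J)}\lesssim\mu+\|f\|_{L^{4/3}(J)}+d^{-5/2}\|g\|_{L^2(J)}.$$
Cut $I$ into
$$O\big(1+\mu^{-4/3}(Y_d^4+\eta^2)+\mu^{-2}\eta d^{-10}\big)$$
intervals on each of which the right side is at most $3\mu$. Sum the fourth powers. Since $\mu\le1$ and $\mu^2\le\eta d^{-10}$, this gives
$$Y_{2d}^4\lesssim\mu^{8/3}Y_d^4+\mu^2\eta d^{-10}.$$

The number $\mathcal Y=\sup_{d\le d_0}d^{10}Y_d^4$ is finite, because $Y_d\lesssim\|v\|_4<\infty$. It satisfies $\mathcal Y\lesssim\mu^{8/3}\mathcal Y+\mu^2\eta$. For small $\eta$ we absorb the first term and find
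$$Y_{d_0}\lesssim\eta^{3/4}\sigma^{-3}.$$
Finally,
$$v_{\le8}-v_{\le\sigma}=(P_{\le8}-P_{\le\sigma})\sum_{k\in\Omega_{d_0}}P_k^{d_0}a.$$
The sum has $O(\sigma^{-2})$ terms, so its $L^4$ norm is $O(\eta^{3/4}\sigma^{-5})=O(\eta^{5/8})$. Together with (11), this proves (12).

**Step 5: closing the bootstrap.** Let $8^{-81}\le N\le1$, so that powers of $N$ are absolute constants. Take $\eta$ so small that $8\sigma\le8^{-81}$. Since $v_{>N}$ is a piece of $v_{>\sigma}$, (12) gives
$$B(N)\le[v_{\le\sigma},v_{>N}]+C\eta^{5/4}.\tag{13}$$

First we get a crude bound. Write $v_{>N}=a_{>N}+v_{>32}$. The second summand is a piece of $b$. For the first, use Lemma 4 and $Q(a,a)\lesssim\eta$, with the splitting used for (9). This gives $B(N)\lesssim1$.

Next,
$$\mathcal Lv_{>N}=P_{>N}\big(F(v)-F(v_{\le N/8})\big).$$
Every term of this difference contains $v_{>N/8}$, and $v_{>N}$ is a piece of $v_{>N/8}$. Hence
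$$\sup_h\iint|\mathcal Lv_{>N}(t,y)|\,|v_{>N}(t,y+h)|\,dy\,dt\lesssim B(N/8)^2.$$
This also bounds the change of $\|v_{>N}(t)\|_{L^2}^2$. Therefore $\mathcal N(v_{>N})\lesssim\eta+B(N/8)$, and (9) and (13) give
$$B(N)\lesssim\eta^{1/80}\big(\eta+B(N/8)\big).$$
Apply this $81$ times, starting from $N=1$, and finish with the crude bound. We obtain $B(1)\lesssim\eta^{81/80}$, so $B(1)\le\eta/2$ for small $\eta$. ∎

**Corollary 8.** *Every maximal $L^2$ solution of (R) is global and lies in $L^4(\mathbb R\times\mathbb R^2)$. If $v(0)\in X$, then $v\in C(\mathbb R;X)$ and $\|v\|_{4,1}<\infty$.*

*Proof.* Replace $v$ by $\lambda^{-1}v(t/\lambda^2,y/\lambda)$ with $\lambda$ large. The mass is unchanged, and the hypothesis on $v(0)$ in Proposition 7 holds by dominated convergence.

The quantity $B(1)$ is continuous in $t_1$ and vanishes at $t_1=0$. Hence $B(1)\le\eta$ throughout the forward lifespan, and so $\|v_{>1}\|_4\lesssim1$. Bernstein's inequality gives $\|v_{\le1}\|_4^4\lesssim t_1$. This excludes blow-up in finite positive time. By time reversal, all solutions are global.

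The pseudoconformal transform
$$\tilde v(t,y)=t^{-1}e^{i|y|^2/4t}\,v(-1/t,y/t)$$
solves (R) for $t<0$, because $F(cv)=|c|^2cF(v)$ for scalars $c$. By what we just proved, $\tilde v$ extends past $t=0$. Thus
$$\|v\|_{L^4([1,\infty))}=\|\tilde v\|_{L^4([-1,0))}<\infty.$$
Negative times are symmetric. The last assertion follows from the local theory in $X$ and Lemma 3(b). ∎

## 5. Proof of Theorem 2

All norms in this section are over $I=\mathbb R$. It suffices to show that
$$\mathsf S(m)=\sup\{\|v\|_4:\ v\text{ solves (R)},\ \|v(0)\|_X^2\le m\}$$
is finite for every $m$. Lemma 3(b) then bounds $\|v\|_{4,1}$. Hence $\|F(v)\|_{4/3,1}<\infty$, and (L1) gives scattering in $X$.

We use induction on the conserved norm, as in [9, 14]. Thanks to Corollary 8, one profile is enough. Suppose that $m_*=\sup\{m:\mathsf S(m)<\infty\}$ is finite. Choose solutions $v_n$ with
$$\limsup\|v_n(0)\|_X^2\le m_*,\qquad\|v_n\|_4\to\infty.$$

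**One profile.** By Lemma 3(a) with $\tilde v=0$, the norms $\|e^{it\Delta}v_n(0)\|_4$ are bounded away from zero. By (L1), the Hermite modes of index above $k$ contribute $O(k^{-1/2})$ to these norms. So, along a subsequence, (L3) applies to one fixed Hermite coefficient.

Apply the resulting symmetries to $v_n$; they move the initial time to some $t_n$. After passing to a further subsequence, $t_n\to t_*\in[-\infty,\infty]$ and
$$v_n=e^{it\Delta}(\phi+r_n)+D_{t_n}F(v_n),\qquad 0\ne\phi\in X,\qquad r_n\rightharpoonup0\text{ in }X.$$
By the local theory and Corollary 8, there are $\Phi,R_n\in L^4$ with
$$\Phi=e^{it\Delta}\phi+D_{t_*}F(\Phi),\qquad R_n=e^{it\Delta}r_n+D_{t_n}F(R_n).$$
Since $\limsup\|r_n\|_X^2\le m_*-\|\phi\|_X^2<m_*$, the sequence $R_n$ is bounded in $L^4$. It is also bounded in $L^\infty X$.

**The remainder tends to zero locally.** By (L1) and (3), $\mathcal LR_n$ is bounded in $L^{4/3}$ and in $L^1_tL^2_y$. By (L2) and Duhamel's formula, $P_{>N}R_n$ is $O(N^{-1/2})$ in $L^2_{\rm loc}$, uniformly in $n$.

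For fixed $N$, Bernstein's inequality and the equation show that the functions $P_{\le N}R_n$ are uniformly bounded in $\mathfrak h_1$, and equicontinuous in $(t,y)$ with values in $\mathfrak h$. The embedding $\mathfrak h_1\subset\mathfrak h$ is compact. By Arzelà–Ascoli, a subsequence of $R_n$ therefore converges in $L^2_{\rm loc}$ to some $R\in L^4$. It also converges in $L^3_{\rm loc}$, so $F(R_n)\rightharpoonup F(R)$ in $L^{4/3}$.

Pair $(D_{t_n}-D_{t_*})F(R_n)$ with a fixed element of $L^{4/3}$. The result is bounded by a constant times the $L^4$ norm of a fixed free wave between the times $t_n$ and $t_*$, which tends to $0$. Passing to weak limits gives $R=D_{t_*}F(R)$. By Lemma 3(a), $R=0$.

**Conclusion.** Approximating $\Phi$ in $L^4$ by bounded functions of compact support, we get $\||\Phi||R_n|\|_2\to0$. Hence
$$\|F(\Phi+R_n)-F(\Phi)-F(R_n)\|_{4/3}\to0.$$
Also $(D_{t_n}-D_{t_*})F(\Phi)\to0$ in $L^4$, by (L1). So $\tilde v_n=\Phi+R_n$ is bounded in $L^4$ and satisfies
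$$\tilde v_n-D_{t_n}F(\tilde v_n)=e^{it\Delta}(\phi+r_n)+o_{L^4}(1).$$
By Lemma 3(a), $\|v_n\|_4$ is bounded. This contradiction proves Theorem 2. ∎

## 6. Proof of Theorem 1

Let $w$ solve (W), with $\sup_t\|w(t)\|_\Sigma\le E$. Constants in this section depend only on $E$ unless indicated. With $C_1$ from Lemma 3(b), set
$$S_0=\mathsf S(E^2),\qquad S_1=C_1(E,S_0+1)+1.$$
Call a compact interval $I=[t_0,t_1]$ *full* if $\|w\|_{4,1}=S_1$ on $I$. We shall bound the number of nonoverlapping full intervals.

Write $T^\circ_t=T_t-T$. There is $\epsilon_1=\epsilon_1(E)>0$ such that on every full interval
$$\big\|D_{t_0}T^\circ_t(w,w,w)\big\|_4\ge\epsilon_1.\tag{14}$$
Otherwise, use Lemma 3(a) to compare $w$ with the solution of (R) that equals $w(t_0)$ at time $t_0$. This gives $\|w\|_4\le S_0+1$. Lemma 3(b) then gives $\|w\|_{4,1}\le S_1-1$, a contradiction.

For $K\ge1$ and $0<d\le1$, put $w_k=P^d_kw_{\le K}$ and
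$$\beta(I)=\sum_{|k-k'|>5d}\int_I\!\int|w_k|^2|w_{k'}|^2\,dy\,dt.$$
The sum is finite. By Lemma 4 and Corollary 6,
$$\beta(\mathbb R)\le C_{K,d}.\tag{15}$$

**Lemma 9.** *On every full interval,*
$$\big\|D_{t_0}T^\circ_t(w,w,w)\big\|_4\le C(K^{-1/4}+d^2)+C_{K,d}\,\beta(I)^{1/4}.$$

*Proof.* By (L1) and (2), $w$ is bounded in $L^3_tL^6_y\mathfrak h_1$. Hence $\|\mathcal Lw\|_{L^1X}\lesssim1$.

*High frequencies.* Interpolation gives
$$\|w_{>K}\|_4\le\|w_{>K}\|_{L^\infty_tL^2_y}^{1/4}\|w_{>K}\|_{L^3_tL^6_y}^{3/4}\lesssim K^{-1/4}.$$
By (1) and (L1), replacing $w$ by $w_{\le K}=\sum_kw_k$ costs $O(K^{-1/4})$. It remains to treat the finitely many terms $T^\circ_t(f_1,f_2,f_3)$ with $f_i=w_{k_i}$.

*Far triples.* Suppose $|k_i-k_j|>5d$ for some $i,j$, and let $l$ be the third index. By (1) and Hölder,
$$\|T^\circ_t(f_1,f_2,f_3)\|_{4/3}\lesssim\big\||f_i||f_j|\big\|_2^{1/2}\|f_i\|_{4,1}^{1/2}\|f_j\|_{4,1}^{1/2}\|f_l\|_4\lesssim\beta(I)^{1/4}.$$
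By (L1), these triples contribute at most $C_{K,d}\,\beta(I)^{1/4}$.

*Near triples.* Now suppose $|k_i-k_j|\le5d$ for all $i,j$. Put
$$c_k=\|w_k(t_0)\|_X+\|\mathcal Lw_k\|_{L^1X}.$$
Plancherel and Minkowski give $\sum_kc_k^2\lesssim1$. As an $\mathfrak h_1$-valued function, $w_k$ is $O(c_k)$ in the three norms on the left of (L1). By Bernstein's inequality it is $O(d\,c_k)$ in $L^\infty_{t,y}$.

We integrate by parts in time, as in the normal form arguments of [8, 4]. Since $T_t^\circ$ is periodic with mean zero, the trilinear maps $\Theta_t=\int_0^tT^\circ_s\,ds$ are uniformly bounded on $\mathfrak h_1$. For $U=\Theta_t(f_1,f_2,f_3)$, the product rule gives
$$\mathcal LU=iT_t^\circ(f_1,f_2,f_3)+g_1+g_2,$$
where
$$g_1=\Theta_t(\mathcal Lf_1,f_2,f_3)-\Theta_t(f_1,\mathcal Lf_2,f_3)+\Theta_t(f_1,f_2,\mathcal Lf_3)$$
and
$$\begin{aligned}g_2=2\sum_{m=1}^2\big[&\Theta_t(f_1,\partial_m^2f_2,f_3)+\Theta_t(\partial_mf_1,\partial_mf_2,f_3)\\&+\Theta_t(f_1,\partial_mf_2,\partial_mf_3)+\Theta_t(\partial_mf_1,f_2,\partial_mf_3)\big].\end{aligned}$$

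The symbol of the differential expression in $g_2$ is $-2(\xi_1-\xi_2)\cdot(\xi_3-\xi_2)$. It is unchanged when all three frequencies are shifted by $k_2$. So we may replace $\nabla$ by $\nabla-ik_2$ throughout $g_2$, and then each derivative costs $O(d)$.

Estimate $g_2$ with all three factors in $L^3_tL^6_y$. Estimate $g_1$ and $U$ with two factors in $L^\infty_{t,y}$. This gives
$$\|g_1\|_{L^1_tL^2_y}+\|g_2\|_{L^1_tL^2_y}+\|U\|_4+\|U(t_0)\|_{L^2}\lesssim d^2c_{k_1}c_{k_2}c_{k_3}.$$
Since
$$iD_{t_0}T_t^\circ(f_1,f_2,f_3)=U-e^{i(t-t_0)\Delta}U(t_0)-D_{t_0}(g_1+g_2),$$
(L1) shows that the triple contributes $O(d^2c_{k_1}c_{k_2}c_{k_3})$. Each index lies in $O(1)$ near triples. Their total contribution is therefore $O(d^2\sum_kc_k^3)=O(d^2)$. ∎

Fix $K$ and $d$, depending only on $E$, so that $C(K^{-1/4}+d^2)\le\epsilon_1/2$. By (14) and Lemma 9, every full interval has $\beta(I)\ge c(E)>0$. Since $\beta$ is additive, (15) bounds the number of nonoverlapping full intervals in terms of $E$. As $\|w\|_{4,1}$ is finite on compact intervals, it follows that
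$$\|w\|_{L^4(\mathbb R\times\mathbb R^2;\mathfrak h_1)}\le C(E).$$
This is the space-time bound in Theorem 1.

On every compact interval, (L1) and (1) give
$$\|\nabla w\|_4\lesssim E+\|w\|_{4,1}^2\|\nabla w\|_4.$$
Cutting $\mathbb R$ into finitely many intervals on which $\|w\|_{4,1}$ is small, we get $\|\nabla w\|_4<\infty$ on $\mathbb R$. By (1) and (2),
$$\|F_t(w)\|_{4/3,1}+\|\nabla F_t(w)\|_{4/3}<\infty.$$
By (L1), $e^{-it\Delta}w(t)=e^{-it(\Delta-H)}u(t)$ is Cauchy in $\Sigma$ as $t\to\pm\infty$. Call its limits $u_\pm$. Since $e^{it(\Delta-H)}$ is an isometry of $\Sigma$, Theorem 1 follows. ∎

## References

1. P. Antonelli, R. Carles, J. Drumond Silva, *Scattering for nonlinear Schrödinger equation under partial harmonic confinement*, Comm. Math. Phys. 334 (2015), 367–396.
2. J. Bourgain, *Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity*, Int. Math. Res. Not. (1998), 253–283.
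3. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
4. X. Cheng, C.-Y. Guo, Z. Guo, X. Liao, J. Shen, *Scattering of the three-dimensional cubic nonlinear Schrödinger equation with partial harmonic potentials*, Anal. PDE 17 (2024); arXiv:2105.02515.
5. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Almost conservation laws and global rough solutions to a nonlinear Schrödinger equation*, Math. Res. Lett. 9 (2002), 659–682.
6. P. Constantin, J.-C. Saut, *Local smoothing properties of dispersive equations*, J. Amer. Math. Soc. 1 (1988), 413–439.
7. B. Dodson, *Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=2$*, Duke Math. J. 165 (2016), 3435–3516.
8. Z. Hani, B. Pausader, *On scattering for the quintic defocusing nonlinear Schrödinger equation on $\mathbb R\times\mathbb T^2$*, Comm. Pure Appl. Math. 67 (2014), 1466–1542.
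9. C. Kenig, F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case*, Invent. Math. 166 (2006), 645–675.
10. R. Killip, M. Visan, *Nonlinear Schrödinger equations at critical regularity*, in Evolution Equations, Clay Math. Proc. 17, AMS, 2013.
11. F. Merle, L. Vega, *Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schrödinger equation in 2D*, Int. Math. Res. Not. (1998), 399–425.
12. F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 261–290.
13. T. Tao, *A pseudoconformal compactification of the nonlinear Schrödinger equation and applications*, New York J. Math. 15 (2009), 265–282.
14. T. Tao, M. Visan, X. Zhang, *Minimal-mass blowup solutions of the mass-critical NLS*, Forum Math. 20 (2008), 881–919.
15. J. Wang, *A new proof of global well-posedness for the mass-critical nonlinear Schrödinger equation and its extension to Hamiltonian systems*, arXiv:2611.41180 (2026).
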